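\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1.1in, right=1.1in, top=1.1in, bottom=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\title{Monochromatic components with many edges or many vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Gy\'arf\'as gives a monochromatic component with at least $\frac{n}{r-1}$ vertices in every $r$-edge-colored $K_n$. Conlon, Luo and Tyomkyn conjectured that for $r\geq 3$ there is also a monochromatic component with at least $\frac{1}{r(r-1)}\binom n2$ edges. This was known for $r=3,4$. We prove the conjecture for every $r$, and we show that all nearly extremal colorings with $r\geq 4$ come from affine planes.

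We also show that both bounds, with $\binom n2$ replaced by the number of edges, hold in graphs of minimum degree $(1-\Omega(r^{-2}))n$. For vertices, minimum degree $(1-\frac{1}{r^2+5})n-1$ suffices, which gains a factor of order $r$ on a question of Gy\'arf\'as and S\'ark\"ozy. Finally, we show that the answer to that question proposed by DeBiasio and Krueger is incorrect for infinitely many $r$.
\end{abstract}

\section{Introduction, results}

We write $e(G)$ for the number of edges of a graph $G$ and $\delta(G)$ for its minimum degree. The \emph{non-neighbors} of $v$ are the vertices other than $v$ that are not adjacent to $v$. An \emph{$r$-coloring} is a coloring of the edges with $r$ colors. The \emph{components of color $j$} are the connected components of the spanning subgraph formed by the edges of color $j$. Thus they partition the vertex set, and a vertex with no edge of color $j$ is a component by itself.

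The basic result on the size of monochromatic components is due to Gy\'arf\'as.

\begin{theorem}[\cite{Gy}]\label{gy}
For $r\geq 2$, every $r$-coloring of $K_n$ has a monochromatic component with at least $\frac{n}{r-1}$ vertices.
\end{theorem}

The extremal examples come from geometry. Take an affine plane of order $r-1$ and assign one color to each of its $r$ parallel classes. Replace each point by a non-empty set of vertices. Give the edges between two such sets the color of the line through the two points, and color the edges inside the sets arbitrarily. We call the result an \emph{affine coloring}. When the sets have equal size, equality holds in Theorem \ref{gy}. F\"uredi \cite{F1,F2} proved that the bound can be improved when the plane does not exist.

Conlon and Tyomkyn \cite{CT} asked how many \emph{edges} a monochromatic component must have, and they found the asymptotic answer for two colors. An affine coloring has $r(r-1)$ components, and the edges can be shared among them almost equally. Conlon, Luo and Tyomkyn conjectured that no coloring does better.

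\begin{conjecture}[\cite{CLT}]\label{conj}
For $r\geq 3$, every $r$-coloring of $K_n$ has a monochromatic component with at least $\frac{1}{r(r-1)}\binom n2$ edges. If there is no affine plane of order $r-1$, then $\frac{1}{r(r-1)}$ can be replaced by $\frac{1}{r(r-1)}+\eps_r$ for some $\eps_r>0$.
\end{conjecture}

S.~Luo \cite{L} proved the case $r=3$, together with the general bound $\frac{1}{r^2-r+5/4}\binom n2$. The case $r=4$, including the structure of the nearly extremal colorings, is the main result of \cite{CLT}. The proofs for $r=3,4$ go through the possible ways in which the components can intersect. Our main result covers all the remaining cases.

\begin{theorem}\label{main}
Let $r\geq 4$ and $n\geq 2$. Every $r$-coloring of $K_n$ either is affine or has a monochromatic component with more than $\frac{1}{r^2-r-1/50}\binom n2$ edges. Consequently, Conjecture \ref{conj} is true.
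\end{theorem}

We have not optimized the constant $1/50$. Deleting one point from an affine plane shows that it cannot be replaced by $3$.

\subsection{Graphs with large minimum degree}

The bound in Conjecture \ref{conj} does not require a complete host graph. For $r=3$, Fox and Luo \cite{FoL} showed that $\delta(G)\geq \frac{24}{25}n-1$ forces a monochromatic component with at least $e(G)/6$ edges. We obtain such a statement for every larger $r$.

\begin{theorem}\label{edges}
Let $r\geq 4$ and let $G$ be an $r$-colored graph on $n\geq 2$ vertices with $\delta(G)\geq (1-\frac{1}{100r^2})(n-1)$. Then either every color has at most $r-1$ components, or some monochromatic component has more than $\frac{1}{r^2-r-1/50}\binom n2$ edges. In both cases some monochromatic component has at least $\frac{e(G)}{r(r-1)}$ edges.
\end{theorem}

The question in \cite{CT} arose from the Ramsey problem for trails and circuits (closed trails). The next corollary solves that problem asymptotically whenever an affine plane of order $r-1$ exists. The reduction to Eulerian components is taken from \cite{CT}.

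\begin{corollary}
For fixed $r\geq 4$, every $r$-coloring of $K_n$ has a monochromatic circuit with at least $\frac{1}{r(r-1)}\binom n2-O(n)$ edges.
\end{corollary}

\begin{proof}
Each color class is the edge-disjoint union of some cycles and a forest. Delete the $r$ forests and call the remaining graph $H$. At most $400r^3$ vertices have lost more than $\frac{n}{200r^2}$ edges. For large $n$, Theorem \ref{edges} applies to the subgraph of $H$ induced by the other vertices. The component it gives lies in a monochromatic component of $H$, which is Eulerian.
\end{proof}

For vertices, the minimum degree problem was raised by Gy\'arf\'as and S\'ark\"ozy \cite{GyS}. Let $\gamma_r$ be the supremum of those $\gamma$ for which, when $n$ is large, every $r$-colored graph on $n$ vertices with minimum degree at least $(1-\gamma)n$ has a monochromatic component with at least $\frac{n}{r-1}$ vertices. They proved $\gamma_r\geq \frac{1}{1000(r-1)^9}$ for $r\geq 3$. DeBiasio, Krueger and S\'ark\"ozy \cite{DKS} deduced $\gamma_r\geq\frac{1}{3072(r-1)^5}$ from a theorem on bipartite graphs, and F\"uredi and R.~Luo \cite{FL} sharpened this approach to obtain $\gamma_r\geq \frac{1}{6(r-1)^3}$. Guggiari and Scott \cite{GuS} and Rahimi \cite{R} showed that $\gamma_3=1/6$. We prove $\gamma_r\geq\frac{1}{r^2+5}$.

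\begin{theorem}\label{vertices}
Let $r\geq 4$ and let $G$ be a graph on $n$ vertices with $\delta(G)\geq (1-\frac{1}{r^2+5})n-1$. Then every $r$-coloring of $G$ has a monochromatic component with at least $\frac{n}{r-1}$ vertices.
\end{theorem}

DeBiasio and Krueger \cite{DK} showed that $\gamma_r\leq \frac{r-2}{r^2-r}$ when an affine plane of order $r$ exists, and they posed the problem of proving a matching lower bound. Our last result shows that this is impossible.

A \emph{symmetric configuration} of degree $r$ and deficiency $d$ has $r^2-r+1+d$ points and equally many lines. Each line has $r$ points, each point is on $r$ lines, and two lines meet at most once. Every line is then disjoint from exactly $d$ others. The configuration is an \emph{elliptic semiplane} if ``equal or disjoint'' is an equivalence relation on the lines, which is automatic when $d=1$.

\begin{theorem}\label{examples}
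Let $r\geq 4$.
\begin{enumerate}
\item[(i)] If $r$ is a power of two, then $\gamma_r\leq \frac{r-2}{r^2}$.
\item[(ii)] If there is an elliptic semiplane of degree $r$ and deficiency $d$, where $1\leq d\leq r-2$, then $\gamma_r< \frac{d}{(r-1)(r-1-d)}$.
\end{enumerate}
\end{theorem}

The semiplanes of Baker and of Mathon (see \cite{AFKL}) have $d=2$ and give $\gamma_7<1/12$ and $\gamma_{12}<2/99$. We do not determine the order of $\gamma_r$, and (ii) shows what stands in the way. A bound $\gamma_r\geq (1+\eps)/r^2$, for a fixed $\eps>0$ and all large $r$, would imply that there are only finitely many symmetric configurations of deficiency one. No such configuration with $r>4$ is known, but to our knowledge finiteness has not been proved.

As in \cite{GyS,DKS,FL}, we look at a vertex $v$ that lies in a very small component of some color. Those papers estimate the degree of $v$. We instead use the other $r-1$ components at $v$, which have distinct colors, to partition almost all of the vertex set. Each of these colors misses the edges leaving one part, except within a single component, and so too few edges can join different parts. To use this for edge counts, we first change the vertex weights by means of an inequality from \cite{L}.

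Section \ref{sec:vertices} contains the counting argument and the proof of Theorem \ref{vertices}. Theorems \ref{edges} and \ref{main} are proved in Section \ref{sec:edges}, and Theorem \ref{examples} in Section \ref{sec:examples}.

\section{Many vertices}\label{sec:vertices}

From now on $t=r-1\geq 3$, the colors are $0,1,\dots,t$, the vertex set is $V$, and $\cC_j$ is the set of components of color $j$. A \emph{weighting} is a function $\mu:V\to[0,\infty)$. We put $\mu(D)=\sum_{p\in D}\mu(p)$ and
\[
S_j(\mu)=\sum_{D\in\cC_j}\mu(D)^2.
\]
Let $\psi(s)=\lfloor s\rfloor+(s-\lfloor s\rfloor)^2$ for $s\geq 0$. This function is increasing and $\psi(s)\leq s$. By convexity,
\begin{equation}\label{psi}
\text{if } a_1,\dots,a_k\in[0,1] \text{ and } \sum a_i\leq s, \text{ then } \sum a_i^2\leq\psi(s).
\end{equation}

\subsection{The components at one vertex}

\begin{lemma}\label{local}
Let $\mu$ be a weighting of an $r$-colored graph with $\mu(V)=T$, and write $S_j=S_j(\mu)$. Suppose that the non-neighbors of each vertex have total weight at most $g$, that each component of color $j$ has weight at most $L_j$, and that some component of color $0$ has weight $b$. Then
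\begin{align}
T^2-gT&\leq \sum_{j=1}^t\frac{(t-2)S_j+L_j^2+2L_j(b+g)}{t-1}+\frac{(t-1)S_0+b^2+2L_0g}{t}+g^2,\label{localA}\\
T^2-gT&\leq \sum_{j=1}^t\frac{(t-1)S_j+L_j^2+2L_jg}{t}+\frac{(t-1)S_0+b^2+2L_0g}{t}+g^2.\label{localB}
\end{align}
\end{lemma}

\begin{proof}
Let $M_0\in\cC_0$ have weight $b$, let $v\in M_0$, and let $M_j$ be the component of color $j$ containing $v$. The set $N=V\setminus(M_0\cup\dots\cup M_t)$ consists of non-neighbors of $v$, so $\mu(N)\leq g$. Partition $V$ into $N$ and sets $A_j\subseteq M_j$, $0\leq j\leq t$, some of which may be empty.

Give the ordered pair $(p,q)$ the weight $\mu(p)\mu(q)$, and call it \emph{split} if $p$ and $q$ are in different parts. Let $f(D)$ be the total weight of the split pairs inside a set $D$. A split pair is either a non-edge or lies in a monochromatic component. Hence
\begin{equation}\label{cover}
T^2-g^2-\sum_{j=0}^t\mu(A_j)^2\leq f(V)\leq gT+\sum_{j=0}^t\sum_{D\in\cC_j}f(D).
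\end{equation}

Fix a color $j$. Since $A_j\subseteq M_j$, we have $f(M_j)\leq\mu(M_j)^2-\mu(A_j)^2$. Take $(U,k)=(N,t)$; if $j\neq 0$, we may instead take $(U,k)=(N\cup A_0,t-1)$. Every $D\in\cC_j$ other than $M_j$ is disjoint from $A_j$, so $D\setminus U$ meets at most $k$ parts. By the Cauchy--Schwarz inequality,
\[
f(D)\leq\mu(D)^2-\frac{\mu(D\setminus U)^2}{k}\leq\frac{(k-1)\mu(D)^2+2L_j\mu(D\cap U)}{k}.
\]
Therefore
\[
\sum_{D\in\cC_j}f(D)\leq\frac{(k-1)S_j+\mu(M_j)^2+2L_j\mu(U)}{k}-\mu(A_j)^2.
\]
When we substitute this in \eqref{cover}, the terms $\mu(A_j)^2$ cancel. Using $k=t-1$ for all $j\neq 0$ gives \eqref{localA}, and using $k=t$ for all $j$ gives \eqref{localB}.
\end{proof}

\subsection{Large monochromatic component}

\begin{proof}[Proof of Theorem \ref{vertices}]
Give each vertex weight $t/n$, and suppose that every monochromatic component has weight less than $1$. We may use Lemma \ref{local} with $T=t$, $L_j=1$ and $g=\frac{t}{t^2+2t+6}$.

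Name the colors so that $S_0$ is the largest $S_j$, and put $\eps=t-S_0$. Let $b<1$ be the least weight of a component of color $0$. There are at least $t+1$ such components, so
\[
\eps=\sum_{D\in\cC_0}\mu(D)(1-\mu(D))\geq b(|\cC_0|-t)\geq b.
\]
Substituting $S_j\leq t-\eps$ in \eqref{localA} and rearranging, we get
\begin{equation}\label{vert}
1\leq g\left(t+2+\frac{2}{t-1}+\frac2t+g\right)+\left[\frac{2tb}{t-1}+\frac{b^2}{t}-\left(t-\frac1{t-1}-\frac1t\right)\eps\right].
\end{equation}
Since $\frac1g=t+2+\frac6t$, $\frac2{t-1}\leq\frac3t$ and $g<\frac1t$, the first term on the right is less than $1$. We reach a contradiction by showing that the square bracket is not positive.

If $t\geq 4$, the bracket is at most $3b-3\eps\leq 0$.

If $t=3$, then $g=1/7$, and \eqref{localB} gives $\frac83\eps\leq\frac{b^2}{3}+\frac{122}{147}<\frac{\eps}{3}+\frac78$. Thus $b\leq\eps<3/8$. By \eqref{psi} we have $S_0\leq b^2+\psi(3-b)$, that is, $\eps\geq 2b(1-b)$. It follows that $b<1/4$ and $\eps\geq 3b/2$. So the bracket is at most $(3+\frac1{12}-\frac{13}{4})b\leq 0$.
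\end{proof}

\section{Many edges}\label{sec:edges}

Throughout this section $G$ is an $r$-colored graph satisfying the degree condition of Theorem \ref{edges}. Put $c=0$ if $G$ is complete and $c=0.01$ otherwise, and set
\[
R=\sqrt{t^2+t-0.02},\qquad \alpha=\frac{2}{3t},\qquad T=t-\alpha,\qquad \xi=\frac1{4t}+c.
\]
Each vertex has at most $c(n-1)/R^2$ non-neighbors. In proving Theorems \ref{main} and \ref{edges} we may, and do, assume that
\begin{equation}\label{small}
\text{every monochromatic component has at most } \tfrac{1}{R^2}\tbinom n2 \text{ edges.}
\end{equation}

For a weighting $\nu$ with $\nu(V)=1$, let $\sigma_j(\nu)=S_j(\nu)-1/t$. Let $\pi$ be the weighting that gives each vertex weight $1/n$. Call a color $i$ \emph{balanced} if $R^2\sigma_i(\pi)\leq 0.26$. For any weighting $\mu$, define
\[
F_j(\mu)=\sum_{D\in\cC_j}\min\{1,\mu(D)\}^2,\qquad x_j(\mu)=\sum_{D\in\cC_j}\max\{0,\mu(D)-1\}.
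\]
From \eqref{psi} and the definitions,
\begin{equation}\label{FS}
F_j(\mu)\leq\psi\big(\mu(V)-x_j(\mu)\big)\quad\text{and}\quad S_j(\mu)\leq F_j(\mu)+2x_j(\mu)+x_j(\mu)^2.
\end{equation}

\subsection{Stability}

A component with few edges may have many vertices, so \eqref{small} does not directly give the bounds needed in Lemma \ref{local}. We first find a balanced color. We then use it to define a weighting of total weight $T$ in which each of the other colors has $t$ components of weight close to $1$.

\begin{lemma}\label{balanced}
There is a balanced color $i\neq 0$ such that $R\pi(C)\leq 1.51$ for all $C\in\cC_i$.
\end{lemma}

\begin{proof}
Let $w=R\pi$ and write $R=t+\rho$. Since $t\geq 3$, we have $0.46\leq\rho\leq 0.5$. A component $D$ has at most $\binom{|D|}{2}\leq\pi(D)^2\binom n2$ edges, so by \eqref{small} it has at most $\min\{1,w(D)\}^2\binom n2/R^2$ edges. Summing over all components gives $\sum_{j=0}^tF_j(w)\geq R^2-c$. As $F_0(w)\leq\psi(R)=t+\rho^2$, some $i\neq 0$ satisfies
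\[
F_i(w)\geq\frac{R^2-c-t-\rho^2}{t}=t-1+2\rho-\frac ct.
\]
Let $x=x_i(w)$. If $x\geq 0.504$, then \eqref{FS} gives $F_i(w)\leq t-1+(\rho+0.496)^2$. This is impossible, because the convex function $(\rho+0.496)^2-2\rho$ is less than $-0.006$ at both $\rho=0.46$ and $\rho=0.5$, while $c/t<0.004$. So $x<0.504$, and $w(C)\leq 1.51$ for all $C\in\cC_i$.

By \eqref{FS} we also have $S_i(w)\leq R+x+x^2$. Since $2R\rho=t-0.02+\rho^2>t$,
\[
R^2\sigma_i(\pi)=S_i(w)-\frac{R^2}{t}\leq x+x^2-\frac{R\rho}{t}\leq 0.504+0.504^2-\frac12<0.26.\qedhere
\]
\end{proof}

Given a balanced color $i$, let $Q=1-S_i(\pi)$. Then
\begin{equation}\label{Q}
QR^2\geq\left(1-\frac1t\right)R^2-0.26\geq t^2-1.28\geq t^2-\frac43+\frac4{81}\geq T^2.
\end{equation}
The \emph{degree weighting} of color $i$ is defined by
\[
\lambda(p)=\frac{1-\pi(C)}{Qn}\qquad\text{for } p\in C\in\cC_i.
\]
Thus $\lambda(V)=1$, and $\lambda$ is proportional to the degree in the complete multipartite graph whose parts are the components of color $i$. For $C\in\cC_i$ we have
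\begin{equation}\label{diff}
\lambda(C)-\pi(C)=\frac{\pi(C)\,(S_i(\pi)-\pi(C))}{Q}.
\end{equation}
Part (a) of the next lemma is due to Luo \cite{L}; we include the short proof.

\begin{lemma}\label{luo}
Let $\lambda$ be the degree weighting of a balanced color $i$.
\begin{enumerate}
\item[(a)] Every $D\subseteq V$ contains at most $Qn^2\lambda(D)^2$ ordered pairs of vertices from different components of color $i$.
\item[(b)] $\sigma_i(\lambda)\leq\sigma_i(\pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For vectors indexed by $\cC_i$, let $B(y,z)=(\sum y_C)(\sum z_C)-\sum y_Cz_C$. Put $a_C=\pi(C)$, $z_C=\pi(C\cap D)$ and $s=\pi(D)$. Then $B(a,a)=Q$ and $B(z,a)=Q\lambda(D)$, and the number of pairs in question is $n^2B(z,z)$. The coordinates of $z-sa$ sum to zero, so $B(z-sa,z-sa)\leq 0$. Hence $B(z,z)\leq Q(2s\lambda(D)-s^2)\leq Q\lambda(D)^2$.

(b) If $C,C'\in\cC_i$ are distinct and $a_C\leq a_{C'}$, then
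\[
Q(\lambda(C')-\lambda(C))=(a_{C'}-a_C)(1-a_C-a_{C'})\geq 0.
\]
Now consider $S_i(\lambda)-S_i(\pi)=\sum_C(\lambda(C)-a_C)(\lambda(C)+a_C)$. The first factors sum to zero. By \eqref{diff}, the positive ones belong to smaller components than the negative ones, and so their second factors are no larger. Thus the sum is at most $0$.
\end{proof}

We can now prove the stability lemma. The reason it is so strong is that $T$ is very close to an integer.

\begin{lemma}\label{stability}
Let $\lambda$ be the degree weighting of a balanced color $i$, and let $\mu=T\lambda$. For $j\neq i$, let $b_j=\min_{D\in\cC_j}\mu(D)$ if $|\cC_j|>t$, and let $b_j=0$ otherwise. Then
\begin{enumerate}
\item[(a)] $\sum_{j\neq i}(x_j(\mu)+b_j)\leq\xi$,
\item[(b)] $T^2\sum_{j\neq i}\max\{0,\sigma_j(\lambda)\}\leq\frac{0.45}{t}+c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F_j=F_j(\mu)$, $x_j=x_j(\mu)$ and $y_j=x_j+b_j$. There are $Qn^2$ ordered pairs of vertices from different components of color $i$. At most $cn^2/R^2$ of them are non-edges, and the others are edges of colors other than $i$. By \eqref{small} and Lemma \ref{luo}(a),
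\[
\sum_{j\neq i}\sum_{D\in\cC_j}\min\left\{\frac1{R^2},\,Q\lambda(D)^2\right\}\geq Q-\frac{c}{R^2}.
\]
Multiplying by $T^2/Q$ and using \eqref{Q}, we get $\sum_{j\neq i}F_j\geq T^2-c$. Since $\psi(T)=t-1+(1-\alpha)^2$, we have $t\psi(T)-T^2=(t-1)\alpha^2$. Therefore
\begin{equation}\label{slack}
\sum_{j\neq i}(\psi(T)-F_j)\leq\Delta:=(t-1)\alpha^2+c,
\end{equation}
and every term on the left is non-negative by \eqref{FS}.

(a) We start with a rough bound on $y_j$. We have
\[
T-F_j=x_j+\sum_{D\in\cC_j,\ \mu(D)<1}\mu(D)(1-\mu(D))\geq y_j,
\]
because if $|\cC_j|>t$, then the factors $1-\mu(D)$ in this sum add up to at least $|\cC_j|-T\geq 1$. Hence
\[
y_j\leq T-\psi(T)+\Delta\leq\alpha+\Delta\leq\frac29+\frac8{81}+0.01<\frac13<\frac{1-\alpha}{2}.
\]
Let $h(y)=2y(1-\alpha-y)$, which is increasing on $[0,\frac{1-\alpha}{2}]$. Apply \eqref{psi} to the numbers $\min\{1,\mu(D)\}$, leaving out a lightest component if $|\cC_j|>t$. This gives
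\[
F_j\leq b_j^2+\psi(T-y_j)\leq y_j^2+t-1+(1-\alpha-y_j)^2=\psi(T)-h(y_j).
\]
So $\sum_{j\neq i}h(y_j)\leq\Delta$ by \eqref{slack}. On the other hand,
\[
h\left(\frac1{4t}\right)=\frac1{2t}\left(1-\frac{11}{12t}\right)>\frac{4}{9t}\left(1-\frac1t\right)=(t-1)\alpha^2.
\]
As $\xi<0.1$ and $h'>1$ on $[0,0.1]$, it follows that $h(\xi)>\Delta$. Thus every $y_j$ is less than $\xi$, and
\[
2(1-\alpha-\xi)\sum_{j\neq i}y_j\leq\sum_{j\neq i}h(y_j)<h(\xi)=2\xi(1-\alpha-\xi).
\]
This proves (a).

(b) By \eqref{FS},
\[
T^2\sigma_j(\lambda)=S_j(\mu)-\frac{T^2}{t}\leq\psi(T-x_j)+2x_j+x_j^2-\frac{T^2}{t}=\frac{t-1}{t}\alpha^2+2x_j(\alpha+x_j).
\]
These upper bounds are non-negative. By (a), their sum over $j\neq i$ is at most
\[
(t-1)\alpha^2+2\xi(\alpha+\xi)=\frac4{9t}+\frac1{72t^2}+\frac{7c}{3t}+2c^2\leq\frac{0.45}{t}+c.\qedhere
\]
\end{proof}

\subsection{The number of components}

\begin{proof}[Proof of Theorem \ref{edges}]
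Suppose that \eqref{small} holds and that some color, say $0$, has more than $t$ components. We may assume that the color given by Lemma \ref{balanced} is $1$. Let $\lambda$ be its degree weighting and let $\mu=T\lambda$. We apply Lemma \ref{local} to $\mu$, taking for $b$ the number $b_0$ of Lemma \ref{stability}.

By \eqref{Q}, each vertex has weight at most $\frac{T}{Qn}\leq\frac{R^2}{Tn}$, so we may take $g=c/T\leq 0.0036$. For $j\neq 1$ we take $L_j=1+x_j(\mu)$. If $C\in\cC_1$, then $R\pi(C)\leq 1.51<R/2$, and so
\[
\mu(C)=\frac{T\pi(C)(1-\pi(C))}{Q}\leq\frac{R\pi(C)\,(R-R\pi(C))}{T}\leq\frac{1.51(R-1.51)}{T}=:L_1.
\]
Note that $L_1\leq 1.51$.

Write $S_j(\mu)=T^2/t+s_j$, where $s_j=T^2\sigma_j(\lambda)$. Multiplying \eqref{localA} by $t-1$ and rearranging gives
\begin{align*}
\frac{2t-1}{t^2}T^2\leq{}&(t-2)\sum_{j=1}^ts_j+\frac{(t-1)^2}{t}s_0+\sum_{j=1}^t(L_j+b+g)^2\\
&+(t-1)\left(c+g^2+\frac{b^2+2L_0g}{t}\right).
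\end{align*}
We bound the terms in turn. Lemma \ref{luo}(b) gives $s_1\leq 0.26$. As $t-2\leq (t-1)^2/t$, Lemma \ref{stability}(b) shows that the other $s_j$ contribute at most $0.45(1-1/t)^2+0.01(t-1)$. Put $\eta=\frac1{4t}+0.014$, so that $\xi+g\leq\eta$. By Lemma \ref{stability}(a), we have $b+g\leq\eta$, and $L_j+b+g\leq 1+\eta$ for $j\geq 2$. Also $b\leq 0.094$ and $L_0\leq 1.094$, so the last term is at most $0.016(t-1)$. Altogether,
\begin{equation}\label{final}
\begin{split}
(2t-1)\left(1-\frac{2}{3t^2}\right)^2\leq{}&0.26(t-2)+0.45\left(1-\frac1t\right)^2+0.026(t-1)\\
&+(t-1)(1+\eta)^2+(L_1+\eta)^2.
\end{split}
\end{equation}
It remains to check that \eqref{final} is false for all $t\geq 3$.

If $t=3$, then $L_1<1.063$. The left side is greater than $4.28$ and the right side is less than $4.27$.

If $t=4$, then $L_1<1.167$. The left side is greater than $6.4$ and the right side is less than $5.9$.

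If $t\geq 5$, then the left side is at least $2t-1-\frac{4(2t-1)}{3t^2}\geq 2t-1.48$. Since $\eta\leq 0.064$, we have $L_1+\eta\leq 1.574$ and
\[
(t-1)(1+\eta)^2\leq(t-1)(1+2.064\eta)\leq 1.029(t-1)+0.516.
\]
So the right side is at most $1.315t+1.87$, which is less than $2t-1.48$.
\end{proof}

\subsection{Affine planes}

We locate the plane by choosing an optimal weighting with small support. This follows the idea behind F\"uredi's results on fractional matchings \cite{F1,F2}, with a quadratic objective in place of a linear one.

\begin{proof}[Proof of Theorem \ref{main}]
Let $G=K_n$, so that $c=0$, and assume \eqref{small}. We must show that the coloring is affine. By Theorem \ref{edges}, every color has at most $t$ components. Add empty sets so that each $\cC_j$ has exactly $t$ members. Then $\sigma_j(\nu)=\sum_{D\in\cC_j}(\nu(D)-1/t)^2$ whenever $\nu(V)=1$.

\begin{claim}\label{near}
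There is a weighting $\lambda$ with $\lambda(V)=1$ and $\sum_{j=0}^t\sigma_j(\lambda)<\frac{1}{t^3-t}$.
\end{claim}

\begin{proof}
Choose $i$ so that $s=\sigma_i(\pi)$ is as small as possible. By Lemma \ref{balanced}, color $i$ is balanced. Let $\lambda$ be its degree weighting, and put $s'=\frac{0.45}{tT^2}$. Lemmas \ref{luo}(b) and \ref{stability}(b) give $\sigma_i(\lambda)\leq s$ and $\sum_{j\neq i}\sigma_j(\lambda)\leq s'$. So it suffices to bound $s+s'$. If $t=3$, then
\[
s+s'\leq\frac{0.26}{11.98}+0.15\left(\frac9{25}\right)^2<0.0412<\frac1{24}.
\]

Let $t\geq 4$ and write $S=S_i(\pi)=1/t+s$ and $Q=1-S$. We have $\sum_{C\in\cC_i}(S-\pi(C))^2=tsS$. Both $\lambda$ and $\pi$ are constant on each $C\in\cC_i$, so \eqref{diff} and the Cauchy--Schwarz inequality give
\[
\sum_{p\in V}|\lambda(p)-\pi(p)|=\frac1Q\sum_{C\in\cC_i}\pi(C)\,|S-\pi(C)|\leq\frac SQ\sqrt{ts}.
\]
Choose $k\neq i$ with $\sigma_k(\lambda)\leq s'/t$. The vector $(\pi(D)-\lambda(D))_{D\in\cC_k}$ has sum zero, so its Euclidean norm is at most $1/\sqrt2$ times its $\ell_1$-norm. By the choice of $i$ and the triangle inequality,
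\[
\sqrt s\leq\sqrt{\sigma_k(\pi)}\leq\sqrt{s'/t}+\frac{tS}{Q\sqrt{2t}}\sqrt s\leq\frac12\sqrt{s'}+0.51\sqrt s.
\]
Here we used $tS\leq 1+0.26t/R^2\leq 1.053$ and $Q\geq 0.736$. Thus $s\leq 1.05s'$. Finally, $T^2\geq t^2-\frac43>0.93(t^2-1)$, so $s+s'\leq\frac{0.93}{tT^2}<\frac1{t^3-t}$.
\end{proof}

For $p\in V$, define a vector $u_p$ with one coordinate for each color $j$ and each $D\in\cC_j$. This coordinate is $1-1/t$ if $p\in D$, and $-1/t$ otherwise. The coordinates of each color sum to zero, so the vectors $u_p$ lie in a space of dimension $r(t-1)=t^2-1$.

Let $K(p,q)$ be the number of colors in which $p$ and $q$ lie in the same component. Then $K(p,p)=t+1$, and $K(p,q)\geq 1$ because $G$ is complete. Also $\langle u_p,u_q\rangle=K(p,q)-1-1/t$. So if $\nu(V)=1$ and $\nu$ has support $P$, then
\begin{equation}\label{support}
\sum_{j=0}^t\sigma_j(\nu)=\Big\|\sum_{p\in P}\nu(p)u_p\Big\|^2\geq t\sum_{p\in P}\nu(p)^2-\frac1t\geq\frac{t}{|P|}-\frac1t.
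\end{equation}

Let $z$ be the point of the convex hull of the $u_p$ that is closest to the origin. By Claim \ref{near}, $\|z\|^2<\frac1{t^3-t}$. If $z\neq 0$, then $z$ is a convex combination of those $u_p$ that lie on the supporting hyperplane $\{u:\langle u,z\rangle=\|z\|^2\}$. By Carath\'eodory's theorem, at most $t^2-1$ of them are needed. But then \eqref{support} gives $\|z\|^2\geq\frac{t}{t^2-1}-\frac1t=\frac1{t^3-t}$, a contradiction.

Hence $z=0$, and Carath\'eodory's theorem gives a weighting $\nu$ with $\nu(V)=1$, $\sum\nu(p)u_p=0$ and $|P|\leq t^2$. Equality must hold throughout \eqref{support}. Thus $|P|=t^2$, $\nu$ is uniform on $P$, and $K(p,q)=1$ for all distinct $p,q\in P$. Since every $\sigma_j(\nu)$ is zero, each component contains exactly $t$ points of $P$. So the components induce an affine plane of order $t$ on $P$, whose parallel classes are the colors.

Now let $v$ be any vertex. Its components meet $P$ in $r$ lines, no two of which are parallel. Therefore
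\[
\sum_{p\in P}(K(v,p)-1)=rt-t^2=t\quad\text{and}\quad\sum_{p\in P}K(v,p)(K(v,p)-1)=rt.
\]
It follows that $\sum_{p\in P}(K(v,p)-1)(r-K(v,p))=0$. All terms are non-negative, so every $K(v,p)$ is $1$ or $r$, and exactly one $p\in P$ has $K(v,p)=r$. Thus the sets $V_p=\{v:K(v,p)=r\}$ partition $V$, and $p\in V_p$. For $p\neq q$, the ends of an edge between $V_p$ and $V_q$ share only the component containing the line $pq$, so the edge has the color of that line. The coloring is affine.
\end{proof}

\section{Constructions}\label{sec:examples}

\begin{lemma}\label{array}
Let $1\leq k<t$ and $d=t-k$. Suppose that a set $X$ of $tk$ points has $k$-element subsets $B_{ij}$, indexed by the ordered pairs of distinct colors, such that
\begin{enumerate}
\item[(a)] each row $(B_{ij})_{j\neq i}$ and each column $(B_{ij})_{i\neq j}$ is a partition of $X$,
\item[(b)] two distinct points lie together in at most one $B_{ij}$.
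\end{enumerate}
Then $\gamma_r\leq\frac{(t-1)d}{t(t-1)k+rd}$.
\end{lemma}

\begin{proof}
Let $\ell$ be a positive integer. Replace each point of $X$ by $t(t-1)\ell$ vertices, so that $B_{ij}$ becomes a set $B'_{ij}$. For each color $i$, add a new set $Y_i$ consisting of one vertex $y_i$ and $t$ disjoint sets $Y_{ij}$, $j\neq i$, of $d\ell$ vertices each. The total number of vertices is $n=t\ell\,(t(t-1)k+rd)+r$.

Let $D_{ij}=B'_{ij}\cup Y_j\cup Y_{ij}$. Join two vertices if they lie in a common $D_{ij}$, and give the edge color $i$ for one such pair $(i,j)$. For fixed $i$, the $t$ sets $D_{ij}$ have equal size and partition $V\setminus\{y_i\}$. So every monochromatic component has at most $(n-1)/t$ vertices.

By (b), each point of $X$ shares no set $B_{ij}$ with exactly $tk-1-r(k-1)=d$ other points. Since column $j$ covers $X$, the vertices replacing a point are adjacent to all of $Y_j$, for every $j$. So these vertices have $t(t-1)d\ell$ non-neighbors. The non-neighbors of a vertex of $Y_j$ lie in $\bigcup_{i\neq j}(Y_i\setminus Y_{ij})$, which has $t(t-1)d\ell+t$ vertices. Divide by $n$ and let $\ell\to\infty$.
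\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
In both cases we find a set $X$ of $tk$ points, and two lines $\{p_0,\dots,p_t\}\subseteq L$ and $\{q_0,\dots,q_t\}\subseteq L'$ that avoid $X$, such that the lines $p_iq_j$ with $i\neq j$ are distinct and meet $X$ in $k$ points each. We then let $B_{ij}$ be the intersection of $X$ with the line $p_iq_j$. The $t$ lines of a row or a column pass through a common point outside $X$, so they partition $X$. Two lines meet at most once, so Lemma \ref{array} applies.

(i) Since $r$ is even, the Desarguesian projective plane of order $r$ has a dual hyperoval. This is a family of $r+2$ lines such that every point is on exactly two of them or on none. Call these lines $L,L',\ell_0,\dots,\ell_t$, and let $\ell_i$ meet $L$ in $p_i$ and $L'$ in $q_i$. Let $X$ be the set of points on none of the lines. Then $|X|=r^2+r+1-\binom{r+2}{2}=tr/2$. For $i\neq j$, the line $p_iq_j$ is not in the family, so it has $(r+2)/2$ points outside $X$ and $r/2$ points in $X$. Lemma \ref{array}, with $k=r/2$ and $d=(t-1)/2$, gives $\gamma_r\leq\frac{r-2}{r^2}$.

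(ii) Take an equivalence class of $d+1$ disjoint lines, let $L$ and $L'$ be two of them, and let $X$ be the set of points on no line of the class. Then $|X|=r^2-r+1+d-(d+1)r=t(t-d)$. A line outside the class meets every line of the class, so it has $t-d$ points in $X$. The $t$ other lines through a point of $L$ meet $L'$ in distinct points, and the same holds with $L$ and $L'$ exchanged. So we can label the points of $L$ and $L'$ in such a way that $p_i$ and $q_j$ are collinear exactly when $i\neq j$. Lemma \ref{array}, with $k=t-d$, gives $\gamma_r<\frac{d}{t(t-d)}$.
\end{proof}

For prime powers $r$, the bounds on $\gamma_r$ still differ by a factor of order $r$. In the first open case we have $1/21\leq\gamma_4\leq 1/8$.

\begin{problem}
Is $\gamma_4=1/8$? Does $r^2\gamma_r$ tend to infinity with $r$?
\end{problem}

\end{document}
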